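# Exact archetype reconstruction in federated Hopfield networks at the supervised threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the federated Hopfield model, clients hold noisy unlabeled copies of K binary archetypes of length N and upload only Hebbian matrices. The existing guarantee is spectral and assumes that K is fixed. We give a polynomial-time server that reconstructs every bit of every archetype, for K up to any fixed power of N. It requires that, for any two archetypes, the square roots of their frequencies differ by (ln N)⁴/√N in some batch. For batches of size at most N/(ln N)⁸, its failure probability is within a constant factor, up to an additive O(1/N), of the best achievable from the raw examples and their labels. For K ≥ N equiprobable archetypes of quality r ≤ 0.95, this gives the sharp threshold K ln(NK)/(1−√(1−r²)) on the number of examples. The number of uploaded matrices is optimal up to logarithmic factors. In this regime the server also recovers almost all raw examples, so the uploads are not private.

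## 1 Introduction

Federated learning lets many data owners train a common model while their samples stay local [2]. Alessandrelli, Durante, Ladiana and Lepre [1] proposed a version based on Hopfield networks [3]. Each client summarizes a batch of noisy examples by a Hebbian matrix. The server averages these matrices and tries to factorize the average into the archetypes that generated the data.

The main theoretical result of [1] is a Baik–Ben Arous–Péché transition [4] for a spiked model of the averaged matrix. For a fixed number of archetypes with distinct exposures, it locates the outliers and gives the overlap of their eigenvectors with the archetypes. The final factorization uses a multilayer associative memory [5] and is supported by simulations. This leaves open how many archetypes can be reconstructed exactly, and from how many examples.

Factorizing one Hebbian matrix is difficult at large rank. Its spectrum can reveal the span of the archetypes [6], which does not by itself single them out. The semidefinite algorithm of Kueng and Tropp [9] is exact, but its Schur-independence hypothesis forces the rank to be O(√N). The same scale limits spectral methods for finding a binary vector in a subspace [10]. Decimation [8] addresses extensive rank without a polynomial-time guarantee. Dense networks reach K = Θ(N) by using higher-order tensors [7].

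A complementary literature recovers components shared by several matrices, through simultaneous diagonalization or tensor decomposition [11–14]. To our knowledge it does not give exact recovery from O(ln N) noisy examples per component. The closest method is that of Novikov and White [15]. They learn dictionaries at almost linear sparsity by intersecting estimated subspaces, assuming uniformly random supports and access to individual samples.

This work keeps the clients of [1] and changes the server, which compares the uploaded matrices instead of averaging them. We borrow isolation by intersection from [15], the removal of recovered patterns from [8, 9], and the dreaming kernel from [16]. Our contributions are as follows.

- **Model.** We give a deterministic server that handles arbitrary label assignments, unequal batch sizes and unequal data qualities (Sec. 3). Its core is a halving procedure that finds a common eigenvector of many matrices under inverse-polylogarithmic error in operator norm.
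- **Theoretical findings.** We prove exact reconstruction of polynomially many archetypes, with up to N/(ln N)⁸ of them contributing to each matrix. Converses show that the exposure threshold is sharp and that the number of matrices is nearly optimal (Sec. 4).
- **Privacy.** We prove that the same server recovers raw examples. Exact attacks on low-rank gradients are known for small batches [17]. Here the batch size can be almost linear in N.

Sec. 2 fixes the setting, Sec. 3 describes the server, and Sec. 4 states the results. Pseudocode and proofs are in Apps. A and B. We report no simulations.

## 2 Problem setting and notation

### 2.1 Archetypes, examples and client operators

The archetypes ξ¹,…,ξ^K are independent and uniform on {−1,+1}^N. There are L batches, one for each client, or one for each client and round. Batch c has M_c examples, and M = Σ_c M_c. An example of class μ in batch c has entries η_i = ξ_i^μ χ_i, where all the χ's are independent signs with mean r_c. Put σ_c² = 1−r_c². The upload is

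$$J_c=\frac1{NM_c}\sum_{a=1}^{M_c}\eta_c^a(\eta_c^a)^{\top}.$$

The server knows J_c, M_c and r_c. It does not know K or the labels. In later rounds of [1], a client uploads ωJ_c+(1−ω)Ĵ, where Ĵ is the server's own broadcast and has trace K̂. If ω > 0 and K̂ ≠ 1, the trace of the upload determines ω, and hence J_c.

We fix γ ≥ 1 and 0 < r₀ ≤ r₁ < 1, and assume throughout that

$$K,M\le N^\gamma,\qquad r_0\le r_c\le r_1 .$$

We take N large, and even for convenience, and write ℓ = ln N. The constants C and c₀ > 0, and those in O(·), depend only on γ, r₀, r₁ and may change between lines. Matrix norms are operator norms.

An estimator **succeeds** if it outputs exactly the K archetypes, up to order and individual signs. The matrices J_c cannot determine the order or the signs.

### 2.2 Dataset partition and exposure

Unless stated otherwise, the labels are arbitrary and fixed. Let n_{cμ} be the number of examples of class μ in batch c, and set

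$$p_{c\mu}=\frac{n_{c\mu}}{M_c},\qquad n_\mu=\sum_c n_{c\mu},\qquad \delta=\frac{\ell^4}{\sqrt N}.$$

**Separation.** The partition is *separated* if

$$\max_c\big|\sqrt{p_{c\mu}}-\sqrt{p_{c\nu}}\big|\ge\delta\qquad\text{for all }\mu\ne\nu. \tag{1}$$

One batch suffices for each pair, and it may depend on the pair.

**Exposure.** We measure lack of exposure by

$$Z=\sum_{\mu=1}^K Z_\mu,\qquad Z_\mu=\frac{N}{\sqrt{1+n_\mu}}\prod_c\sigma_c^{\,n_{c\mu}}. \tag{2}$$

Up to constants, Z is the expected number of wrong bits in the optimal vote on labeled data.

Archetype μ is *visible* in batch c if p_{cμ} ≥ δ². Define Z^{vis} and Z_μ^{vis} by (2), counting only examples from batches in which their class is visible. If all M_c ≤ N/ℓ⁸, then Z^{vis} = Z.

## 3 Main model architecture

Split the neurons into halves I₁ and I₂, each of size N′ = N/2. When working on a half I_h, write

$$G_c=2J_c[I_h,I_h],\qquad G_c'=2J_c[I_{3-h},I_h].$$

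A pair (c,s) is *admissible* if s ∈ {1, 1/2, 1/4, …} and s ≥ max(δ², 1/M_c). For such a pair define

$$t=s-\frac{\sigma_c^2}{M_c}\in[r_0^2s,\,s],\qquad R_c(s)=G_c(G_c+tI)^{-1},\qquad \beta_{c\mu}(s)=\frac{r_c^2p_{c\mu}}{r_c^2p_{c\mu}+s}.$$

Up to normalization, R_c(s) is the dreaming kernel of [16]. Its quadratic form on a normalized archetype is close to β_{cμ}(s), so it tests whether the frequency of μ is at least of order s.

**Pipeline overview.** The server visits the scales s in decreasing order and takes each batch b in turn as a reference.

1. **Comparison.** It expresses the other kernels in the coordinates of batch b. The resulting matrices are nearly diagonal in one unknown basis, which has one vector for each class in b.
2. **Isolation.** It builds an energy that penalizes archetypes already found. Each further penalty halves the number of low-energy directions. After O(ℓ) penalties, the ground state is close to a single class direction.
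3. **Retrieval.** This direction is computed from I₁ alone. It is used to estimate the sum of the examples of that class in each batch, on I₂. A weighted vote gives the archetype on I₂, and a second pass gives it on I₁.
4. **Iteration.** The archetype is stored, and steps 2 and 3 are repeated.

## 4 Theoretical findings

### 4.1 The role of exposure in exact reconstruction

**Theorem 1 (Exact reconstruction).** *Assume (1). Algorithm 3 uses N^{O(1)} arithmetic operations and symmetric eigendecompositions. With probability at least 1−C(Z^{vis}+1/N), the following hold.*

- *(R1) It succeeds.*
- *(R2) It also reconstructs, up to sign, every example that is the only member of its class in a batch of size at most N/ℓ⁸.*

**Theorem 2 (Converses).** *The following hold for every label assignment, with no limit on computation.*

- *(C1) An estimator given all raw examples and their labels succeeds with probability at most exp(−c₀Z)+1/N.*
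- *(C2) If K ≥ γLN log₂N, an estimator given J₁,…,J_L succeeds with probability at most 2^{−NK/3}.*

**The threshold.** For separated partitions with all M_c ≤ N/ℓ⁸, the server succeeds with probability tending to one if Z → 0. If Z → ∞, even a centralized supervised learner fails with probability tending to one.

**Comparison with spectral detection.** In the regime of [1], K is fixed, M is proportional to N, and the exposures are distinct positive constants. Apply Theorem 1 with L = 1 to the pooled batch, whose Hebbian matrix is the averaged operator. Then (1) holds and Z^{vis} is exponentially small. The server therefore recovers all archetypes exactly with probability 1−O(1/N).

Large batches also allow many archetypes with few clients. Let K ≤ N/ℓ⁸, and give the archetypes distinct nonempty sets of clients, which needs only ⌈log₂(K+1)⌉ clients. If each client holds its classes in equal proportions, every nonzero frequency is at least δ², so (1) holds. Then Cℓ examples per archetype suffice.

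### 4.2 Random labels and the capacity of a federation

When labels are random, sampling fluctuations provide the separation, even if all clients have the same mixture.

**Corollary 1 (Unknown mixtures).** *There is a constant ρ₀ = ρ₀(γ,r₀,r₁) > 0 with the following property. Draw all labels independently, those of batch c from an arbitrary mixture π_c, and let all M_c ≤ N/(8ℓ⁸). Suppose that either*

- *(a) M_cπ_c(μ) ≤ ρ₀ for all c and μ, or*
- *(b) each archetype appears, in expectation, in at least 300 ln(NK) batches.*

*Let P_sup be the least failure probability of an estimator given the labeled raw data. Then (R1) and (R2) hold except with probability at most*

$$C\big(\mathbb E\min(1,Z)+1/N\big)\le C'\big(P_{\rm sup}+1/N\big).$$

**Corollary 2 (Explicit threshold).** *Draw the labels independently and uniformly. Let K ≥ N, r_c = r and M_c ≤ N/(8ℓ⁸). Fix ε ∈ (0,1) and put*

$$M_*=\frac{K\ln(NK)}{1-\sqrt{1-r^2}} .$$

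- *If M ≥ (1+ε)M_∗, then with probability 1−o(1) the server succeeds and recovers, up to sign, a fraction 1−o(1) of the raw examples.*
- *If M ≤ (1−ε)M_∗ and r ≤ 0.95, every estimator succeeds with probability o(1), even with labeled raw data.*

**Interpretation for federated dynamics.** With the largest allowed batches, Corollary 2 uses L = O(Kℓ⁹/N) matrices. By (C2), at least K/(γN log₂N) are necessary. The capacity of L Hebbian uploads is therefore LN archetypes up to logarithmic factors, and it is attained in polynomial time.

Inverting each upload separately by [9] would restrict batches to O(√N) examples, and would need order Kℓ/√N matrices. Averaging loses more. A single average of equal-sized batches is itself a Hebbian matrix, so by (C2) it cannot determine γN log₂N archetypes, however many examples it contains.

**Remark (Scope of the guarantees).** The results are asymptotic, and the exponent 8 is not optimized. Running time is counted in exact real arithmetic. We do not claim that (1) is necessary, or that the exposure condition is optimal for batches larger than N/ℓ⁸. In particular, Theorem 1 does not cover a single perfectly balanced batch.

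## 5 Conclusion

Differences between client matrices contain information that averaging can destroy. Using them, a server can replace spectral detection of finitely many archetypes by exact reconstruction of polynomially many, with the sample size of supervised learning. The same differences expose individual examples.

Open directions include batches of size proportional to N at the sharp threshold, vanishing data quality, and the effect of noise added to the uploads for privacy.

## Appendix A. Algorithms and pseudocode

Put v = r₀²/12, w_c = artanh r_c and φ(x) = x²/(1+x²). Functions of symmetric matrices are defined spectrally, and eigenvalues are ordered λ₁ ≤ λ₂ ≤ …. All choices follow a fixed rule. The server aborts if a step is undefined or if it stores more than M vectors.

**Algorithm 1: Isolate(T₀; T₁,…,T_Q).** The inputs are symmetric d×d matrices. Set k_∗ = 1+⌈log₂d⌉, g = 1/(16k_∗), τ_k = 1−(k+1)g and H₀ = T₀. Let 𝒩_k(H) count the eigenvalues of H that are at most τ_k. For k = 0,…,k_∗−1:

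1. If d = 1 or λ₂(H_k)−λ₁(H_k) ≥ g, return a unit eigenvector for λ₁(H_k).
2. Otherwise, search over j ≥ 1 and the eigenvalues y of T_j for a matrix H_{k+1} = H_k+2φ(T_j−yI) such that
$$\lambda_1(H_{k+1})\le\lambda_1(H_k)+2g,\qquad \mathcal N_{k+1}(H_{k+1})\le\tfrac12\mathcal N_k(H_k).$$

**Algorithm 2: Retrieve(z,h).** Work on the half I_h.

1. For each batch c, take the largest admissible s with q := z^⊤R_c(s)z ≥ v². Skip c if there is none.
2. For each retained batch, compute
$$\hat\theta=\frac{t}{1-\|R_c(s)z\|^2/q},\qquad \hat p=\frac{\hat\theta-s}{r_c^2},\qquad \hat S_c=M_c\sqrt{\frac{N'\hat p\,\hat\theta}{q}}\;G_c'(G_c+tI)^{-1}z .$$
3. Record sign(Ŝ_c) for each retained batch, and return sign(Σ_c w_cŜ_c).

**Algorithm 3: Server.** Start with an empty list and work on I₁. For s = 1, 1/2, … while s ≥ δ², and for each b such that (b,s) is admissible:

1. Choose an N′×M_b matrix F with FF^⊤ = R_b(s). Set P = I−(s/t)(I−F^⊤F).
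2. Form the tests
$$\frac{3\sqrt s}{v^2\delta}\,P,\qquad \frac{3\sqrt{s'}}{v^2\delta}\,F^{\top}R_c(s')F\quad\text{for all admissible }(c,s')\text{ with }c\ne b,\ s'\le s .$$
3. For each stored vector ξ̂, put u = ξ̂[I₁]/√N′. Let U have as columns those u with u^⊤R_b(s)u ≥ v/2. Set
$$T_0=2I-2\varphi\big((P-F^{\top}UU^{\top}F)/v\big).$$
4. If λ₁(T₀) > 1/4, go to the next pair (b,s).
5. Otherwise let x = Isolate(T₀; tests). Set ξ̂[I₂] = Retrieve(Fx,1) and then ξ̂[I₁] = Retrieve(ξ̂[I₂]/√N′,2). Store ξ̂ and return to step 3.

Output the list. All loops and matrix dimensions are polynomial in N, which gives the stated running time.

## Appendix B. Detailed proofs

### B.1 Concentration of the kernels

Fix a half I_h. Let X_c have columns η_c^a[I_h]/√(N′M_c), and define X_c′ in the same way on the other half. Then G_c = X_cX_c^⊤ and G_c′ = X_c′X_c^⊤. Put u_μ = ξ^μ[I_h]/√N′.

Let e_{cμ} ∈ ℝ^{M_c} be the normalized indicator of class μ in batch c, or zero if that class is absent. For admissible (c,s), define

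$$\Theta=sI+r_c^2\sum_\mu p_{c\mu}e_{c\mu}e_{c\mu}^{\top},\qquad B_c(s)=X_c\Theta^{-1/2},\qquad B_c'(s)=X_c'\Theta^{-1/2}.$$

Two distinct examples of the same class, in batches b and c, have correlation r_br_c at each site. Examples of different classes are uncorrelated. Hence 𝔼X_c^⊤X_c = Θ−tI, which has trace one, and

$$\mathbb E\,B_c(s)^{\top}B_c(s)=I-t\Theta^{-1},\qquad \mathbb E\,B_c(s)^{\top}u_\mu=\sqrt{\beta_{c\mu}(s)}\,e_{c\mu}, \tag{3}$$

$$\mathbb E\,B_c(s')^{\top}B_b(s)=\sum_\mu\sqrt{\beta_{c\mu}(s')\beta_{b\mu}(s)}\;e_{c\mu}e_{b\mu}^{\top}\qquad(c\ne b). \tag{4}$$

The first matrix in (3) has norm at most 1 and trace at most 1/s. For c = b and p = p_{bμ} > 0,

$$\mathbb E\,B_b(s')^{\top}B_b(s)\,e_{b\mu}=\frac{r_b^2p+\sigma_b^2/M_b}{\sqrt{(r_b^2p+s)(r_b^2p+s')}}\;e_{b\mu}. \tag{5}$$

Since p ≥ 1/M_b, the numerator lies in [r_b²p, p]. The coefficient in (5) is therefore between 1 and r₀^{−2} times √(β_{bμ}(s)β_{bμ}(s′)).

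Put ε_s = √(ℓ/(Ns)). At admissible scales, ε_s ≤ ℓ^{−7/2}.

**Lemma 1 (Concentration).** *There is an event 𝒢_h, determined by the archetypes and examples on I_h and of probability at least 1−1/N, on which the following holds. Let (b,s) and (c,s′) be admissible. Let V be either a single u_ν or the matrix of all u_ν with β_{bν}(s) ≥ v/4. Then W = [B_b(s), B_c(s′), V] satisfies*

$$\|W^{\top}W-\mathbb E\,W^{\top}W\|\le C\varepsilon_{\min(s,s')} .$$

*Proof.* A linear combination of example bits and archetype bits at one site can be written as

$$Y=\sum_\nu b_\nu\xi^\nu+\sum_a d_a\,\xi^{\mu(a)}(\chi_a-r_a),$$

where a ranges over all examples and μ(a) is the label. Its variance is Σb_ν²+Σσ_a²d_a². Apply Hoeffding's lemma first to the χ's and then to the ξ's:

$$\mathbb E e^{Y}\le\exp\Big(\tfrac12\sum b_\nu^2+\tfrac12\sum d_a^2\Big)\le\exp\frac{\operatorname{Var}Y}{2(1-r_1^2)}. \tag{6}$$

So the rows of √N′W are i.i.d., centered, and sub-Gaussian relative to their covariance Σ = 𝔼W^⊤W.

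For such rows, [18, Thm. 9] gives the following bound for every x ≥ 1, with probability at least 1−e^{−x}:

$$\|W^{\top}W-\Sigma\|\le C\|\Sigma\|\Big(\sqrt{\frac{\varrho+x}{N'}}+\frac{\varrho+x}{N'}\Big),\qquad \varrho=\frac{\operatorname{tr}\Sigma}{\|\Sigma\|}.$$

The three diagonal blocks of Σ have norm at most 1, so ‖Σ‖ ≤ 3. Since β_{bν}(s) ≤ p_{bν}/s, the matrix V has at most 4/(vs) columns. Thus tr Σ ≤ C/min(s,s′). Take x = Cℓ and a union bound over the polynomially many choices of W. ∎

For one admissible pair, write B = B_c(s) and E = B^⊤B−𝔼B^⊤B. By (3), X_c^⊤X_c+tI = Θ^{1/2}(I+E)Θ^{1/2}. Consequently

$$R_c(s)=B(I+E)^{-1}B^{\top},\qquad G_c'(G_c+tI)^{-1}=B'(I+E)^{-1}B^{\top}. \tag{7}$$

On 𝒢_h we have ‖E‖ ≤ Cε_s and ‖B‖ ≤ 2. We also use the elementary implication

$$p_{c\mu}>s/2\ \Longrightarrow\ \beta_{c\mu}(s)\ge r_0^2/3=4v. \tag{8}$$

### B.2 Isolation of one direction

The identity φ(x) = 1−Im(x−i)^{−1} and the resolvent identity give, for real symmetric A and A′,

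$$\|\varphi(A)-\varphi(A')\|\le\|A-A'\|. \tag{9}$$

**Lemma 2 (Isolation).** *Let D₀,…,D_Q be diagonal in a common orthonormal basis f₁,…,f_d, with entries D_j(i). Assume that:*

- *‖T_j−D_j‖ ≤ ε ≤ 1/(500k_∗²) for every j;*
- *D₀ ⪰ 0 and λ₁(T₀) ≤ 1/4;*
- *whenever i ≠ i′ and D₀(i), D₀(i′) ≤ 1, some j ≥ 1 has |D_j(i)−D_j(i′)| ≥ 3.*

*Then Algorithm 1 returns a vector within 80k_∗²ε of ±f_i, for some i with D₀(i) ≤ 1.*

*Proof.* Let H̄_k be obtained from H_k by replacing each T_j by D_j. It is diagonal, and H̄_k ⪰ D₀ ⪰ 0. For k ≤ k_∗, (9) and the acceptance rule give

$$\|H_k-\bar H_k\|\le\zeta:=3k_*\varepsilon\le g/10,\qquad \lambda_1(H_k)\le\tfrac14+2kg\le\tfrac38 .$$

*A step exists when the gap is below g.* By Weyl's inequality, two indices i ≠ i′ have H̄_k-values at most λ₁(H_k)+g+ζ < 1. Some test j separates them by at least 3. Choose eigenvalues y and y′ of T_j within ε of D_j(i) and D_j(i′). The open intervals of radius 1 around y and y′ are disjoint.

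The set 𝒪 = {m : H̄_k(m) ≤ τ_k−ζ} has at most 𝒩_k(H_k) elements. One of the two intervals, say the one around y, contains D_j(m) for at most half of the m ∈ 𝒪. Use this pair (j,y). Evaluating at f_i gives

$$\lambda_1(H_{k+1})\le\lambda_1(H_k)+g+2\zeta+2\varepsilon^2\le\lambda_1(H_k)+2g .$$

Next, 𝒩_{k+1}(H_{k+1}) is at most the number of m with H̄_{k+1}(m) ≤ τ_{k+1}+ζ. Since τ_{k+1}+ζ ≤ τ_k−ζ < 1, each such m lies in 𝒪 and satisfies 2φ(D_j(m)−y) < 1. The last inequality means |D_j(m)−y| < 1. So the count is at most half of 𝒩_k(H_k), as required.

*Termination.* We have 1 ≤ 𝒩_k(H_k) ≤ 2^{−k}d, because λ₁(H_k) ≤ 3/8 < τ_k. The algorithm must therefore stop at some k < k_∗.

*Accuracy.* Let x be the output and let i minimize H̄_k. Then D₀(i) ≤ 3/8+ζ < 1. All other diagonal entries of H̄_k are at least λ₁(H_k)+g−ζ, whereas ‖(H̄_k−λ₁(H_k)I)x‖ ≤ ζ. The component of x orthogonal to f_i thus has norm at most ζ/(g−ζ). The distance from x to ±f_i is at most √2ζ/(g−ζ) ≤ 80k_∗²ε. ∎

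Call z a **seed for μ** if, for every admissible (c,s), there is κ ≥ 0 such that

$$B_c(s)^{\top}z=\kappa\,e_{c\mu}+O(\ell^{-3/2}),\qquad v\,\beta_{c\mu}(s)\le\kappa^2\le r_0^{-4}\beta_{c\mu}(s). \tag{10}$$

The error is in Euclidean norm. On 𝒢_h, (3) shows that u_μ is a seed for μ.

**Lemma 3 (Seeds).** *Assume (1) and 𝒢₁. Consider step 3 of Algorithm 3 at (b,s). Suppose that, on I₁, the stored vectors equal distinct archetypes up to sign, and that every unstored μ has max_c p_{cμ} ≤ s.*

- *If λ₁(T₀) > 1/4, every unstored μ has p_{bμ} ≤ s/2.*
- *Otherwise, one of ±Fx is a seed for an unstored archetype.*

*Proof.* Write B = B_b(s), β_μ = β_{bμ}(s) and Diag(a_μ) = Σ_μ a_μe_{bμ}e_{bμ}^⊤. By (7), F equals B(I+E)^{−1/2} times an orthogonal matrix on the right. This factor only rotates the unknown basis of Lemma 2, so we suppress it. Then F = B+O(ε_s).

Let A index the columns of U. By (3) and (7), u_ν^⊤R_b(s)u_ν = β_ν+O(ε_s). Hence A contains every stored ν with β_ν ≥ v, and every ν ∈ A has β_ν ≥ v/4. In particular, up to signs, U is a submatrix of the matrix V of Lemma 1. Equations (3), (4) and (7) now give

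$$\begin{aligned}P&=\operatorname{Diag}(\beta_\mu)+O(\varepsilon_s),\\ F^{\top}UU^{\top}F&=\operatorname{Diag}(\beta_\mu\mathbf 1_{\mu\in A})+O(\varepsilon_s),\\ F^{\top}R_c(s')F&=\operatorname{Diag}(\beta_\mu\beta_{c\mu}(s'))+O(\varepsilon_{s'})\qquad(c\ne b,\ s'\le s).\end{aligned}$$

Complete the nonzero e_{bμ} to an orthonormal basis. Since √s′ε_{s′}/δ = ℓ^{−7/2}, every test is within ε = O(ℓ^{−7/2}) of a matrix diagonal in this basis. By (9), so is T₀. Its diagonal approximation D₀ has entry

$$\frac{2}{1+(\beta_\mu\mathbf 1_{\mu\notin A}/v)^2}$$

at e_{bμ}, and entry 2 on the added basis vectors. The entries that are at most 1 correspond exactly to the unstored μ with β_μ ≥ v.

An unstored μ with p_{bμ} > s/2 has entry at most 2/17, by (8). This forces λ₁(T₀) ≤ 1/4 and proves the first claim.

For the second claim we check the separation hypothesis of Lemma 2. Let μ ≠ ν be unstored, with β_μ, β_ν ≥ v. Take a batch c given by (1), and put p = p_{cμ} and p′ = p_{cν}. Then |p−p′| ≥ δ√max(p,p′) and max(p,p′) ≥ δ². For every s′ ≥ max(p,p′),

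$$|\beta_{c\mu}(s')-\beta_{c\nu}(s')|=\frac{r_c^2s'|p-p'|}{(r_c^2p+s')(r_c^2p'+s')}\ge\frac{3v\,|p-p'|}{s'}. \tag{11}$$

*Case c = b.* Here p ≥ vs. Taking s′ = s in (11) gives |β_μ−β_ν| ≥ 3v^{3/2}δ/√s ≥ v²δ/√s.

*Case c ≠ b.* Choose the dyadic s′ with s′/2 < max(p,p′) ≤ s′. Then (c,s′) is admissible, s′ ≤ s, and (11) is at least 2vδ/√s′. Therefore

$$|\beta_\mu\beta_{c\mu}(s')-\beta_\nu\beta_{c\nu}(s')|+|\beta_\mu-\beta_\nu|\ge\beta_\mu\,|\beta_{c\mu}(s')-\beta_{c\nu}(s')|\ge\frac{2v^2\delta}{\sqrt{s'}} .$$

One of the two terms on the left is at least v²δ/√s′, which is at least v²δ/√s.

In both cases, one of the rescaled tests separates μ from ν by at least 3. Since k_∗ = O(ℓ), Lemma 2 applies and gives x = ±e_{bμ}+O(ℓ^{−3/2}) for an unstored μ with β_μ ≥ v. Thus Fx = ±Be_{bμ}+O(ℓ^{−3/2}). Lemma 1, with (4) and (5), yields (10). ∎

### B.3 Retrieval from a seed

**Lemma 4 (Weighted votes).** *Let χ₁,…,χ_n be independent signs with means r_a ∈ [r₀,r₁], where n ≥ 1. Put Y = Σ_a artanh(r_a)χ_a and Π = ∏_a√(1−r_a²). For every real x,*

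$$\mathbb P(Y\le x)\le\frac{Ce^x\,\Pi}{\sqrt n},\qquad \mathbb P(Y<0)\ge\frac{c_0\Pi}{\sqrt n}.$$

*Proof.* Relative to the law ℙ₀ of fair signs, the law of χ has density Πe^Y. By the Berry–Esseen theorem, the distribution function of Y under ℙ₀ is uniformly within C/√n of that of a centered Gaussian with variance of order n.

Every unit interval therefore has ℙ₀-mass at most C/√n. Summing over the intervals (x−k−1, x−k], k ≥ 0, proves the upper bound.

For a large enough constant a and all n ≥ n₀, the same estimate gives ℙ₀(−a ≤ Y < 0) ≥ 1/√n. This proves the lower bound for n ≥ n₀. For n < n₀, use the event that all signs equal −1. ∎

Let S_{cμ} be the sum of the examples of class μ in batch c, restricted to I_{3−h}.

**Lemma 5 (Retrieval).** *Condition on the archetypes and examples on I_h, and assume 𝒢_h. Let z be a seed for μ determined by these data, and let μ be visible in some batch. With probability at least 1−C(Z_μ^{vis}+N^{−γ−1}), Algorithm 2 returns ξ^μ[I_{3−h}] without ties, and*

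$$\|\hat S_c-S_{c\mu}\|_\infty\le Cn_{c\mu}/\ell \tag{12}$$

*for all retained batches. Every batch in which μ is visible is retained.*

*Proof.* Fix c and write p = p_{cμ}. By (7) and (10), at every admissible scale

$$q=\kappa^2+O(\ell^{-3/2}).$$

*The selected scale.* Suppose p > 0, and let s_p be dyadic with s_p/2 < p ≤ s_p. If (c,s_p) is admissible, (8) gives κ² ≥ 4v² at that scale, so the test q ≥ v² is passed. This covers every batch in which μ is visible. If (c,s_p) is not admissible, then s_p < δ², and all admissible scales exceed p.

Conversely, passing the test at a scale s forces κ² ≥ v²/2, and hence p ≥ c₀s. At the selected scale we therefore have

$$c_0s\le p\le s,\qquad \kappa\ge c_0 .$$

*The estimated parameters.* Put θ = s+r_c²p. From (7) and (10),

$$(I+E)^{-1}B^{\top}z=\kappa e_{c\mu}+\Delta,\qquad \|\Delta\|=O(\ell^{-3/2}),$$

and Δ is determined by the data on I_h. By (3),

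$$\|R_c(s)z\|^2/q=1-t/\theta+O(\ell^{-3/2}).$$

Since t/θ ≥ r₀²/2 and p ≥ c₀s, the quantities θ̂, p̂ and √q equal θ, p and κ up to factors 1+O(ℓ^{−3/2}).

*The other half.* Equation (7) gives

$$\sqrt{N'}\,G_c'(G_c+tI)^{-1}z=\frac{\kappa\,S_{c\mu}}{M_c\sqrt{p\theta}}+\sqrt{N'}\,B'\Delta .$$

The matrix B′ is independent of the data on I_h. By (3), each coordinate of the last term has variance at most ‖Δ‖². By (6), these coordinates are all O(√ℓ·ℓ^{−3/2}) = O(1/ℓ), simultaneously for all retained batches, except with probability N^{−γ−1}. Since M_c√(pθ)/κ = O(n_{cμ}) and ‖S_{cμ}‖_∞ ≤ n_{cμ}, this proves (12).

*The vote.* Let n be the number of examples of class μ in the retained batches. This set of batches is fixed by the conditioning, and it includes all those in which μ is visible. Given (12), a wrong or tied vote at site i requires

$$\xi_i^\mu\sum_{c\ \rm retained}w_c(S_{c\mu})_i\le Cn/\ell .$$

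The left side is distributed as Y in Lemma 4. Fix a large constant C₁. If n ≤ C₁ℓ, this event has probability at most CZ_μ^{vis}/N. If n > C₁ℓ, its probability is at most C(e^{C/ℓ}√(1−r₀²))^n ≤ N^{−γ−2}. Sum over the sites. ∎

### B.4 Proof of Theorem 1

If some archetype is visible in no batch, then Z^{vis} ≥ N and the probability bound is trivial. Assume otherwise.

On 𝒢₁, consider an *ideal run* of Algorithm 3. Whenever Lemma 3 produces a seed for μ, this run stores the true ξ^μ[I₁] instead of calling Algorithm 2. It depends only on the data on I₁.

We claim that at the start of scale s, every unstored μ has max_c p_{cμ} ≤ s. This holds for s = 1. Suppose it holds at scale s. Each call to Algorithm 1 then adds a new archetype, so each inner loop ends. When it ends, Lemma 3 gives p_{bμ} ≤ s/2 for every unstored μ. If (b,s) is not admissible, then p_{bμ} ≤ s < 1/M_b, so p_{bμ} = 0. This proves the claim at scale s/2.

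After the last scale, an unstored archetype would have all its frequencies below δ². That contradicts visibility. The ideal run therefore produces exactly one seed z_μ for each μ, up to sign.

Apply Lemma 5 to each z_μ on I₁ and to each u_μ on I₂. With probability at least 1−C(Z^{vis}+1/N), the events 𝒢₁ and 𝒢₂ hold and all 2K retrievals are correct.

On this event, the real run coincides with the ideal run, by induction on the number of stored vectors. Indeed, Algorithm 2 is odd in z when there are no ties. The first pass thus returns ±ξ^μ[I₂], and the second returns ±ξ^μ[I₁] with the same sign. Step 3 does not depend on these signs. This proves (R1).

If n_{cμ} = 1 and M_c ≤ N/ℓ⁸, then μ is visible in batch c and S_{cμ} is the example itself on the relevant half. By (12), the two recorded vectors sign(Ŝ_c) give this example up to one common sign. This proves (R2). ∎

### B.5 Proof of Theorem 2

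**(C1).** If some n_μ = 0, then ξ^μ is independent of the data. It appears up to sign in a list of K vectors with probability at most 2K·2^{−N} ≤ 1/N.

Otherwise, select one example of each class. By Hoeffding's inequality, with probability at least 1−1/N each selected example has normalized overlap above r₀/2 with its own archetype, and below r₀/2 in absolute value with every other archetype. On this event, the labels convert any successful list into the correctly ordered and signed list.

Estimating the ordered and signed list consists of NK independent binary tests with uniform priors. The optimal rule for each is the weighted vote. By Lemma 4, it errs with probability at least c₀Z_μ/N on each bit of ξ^μ. All bits are correct with probability at most exp(−c₀Z).

**(C2).** The diagonal of J_c is fixed, and each off-diagonal entry takes at most M_c+1 ≤ 2N^γ values. The uploads therefore take at most (2N^γ)^{LN²/2} values. Each output is correct for at most 2^K K! of the 2^{NK} equally likely archetype arrays. After conditioning on any randomness of the estimator, its success probability is at most

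$$(2N^\gamma)^{LN^2/2}\;2^KK!\;2^{-NK}\le2^{-(1/2-o(1))NK}.\qquad∎$$

### B.6 Proof of Corollary 1

Here Z^{vis} = Z. We show that, with probability at least 1−1/N over the labels, either (1) holds or Z ≥ 1. Theorem 1 then gives the first bound. The second follows by averaging (C1) over the labels, since 1−e^{−c₀Z} is bounded below by a constant multiple of min(1,Z).

Fix μ ≠ ν and put m_c = n_{cμ}+n_{cν}. These are independent binomial variables.

**(a)** If some m_c = 1, batch c separates the pair, because M_c^{−1/2} ≥ δ. Let ρ = 𝔼m_c ≤ 2ρ₀ and x = 1/(2√ρ₀), with ρ₀ ≤ 1/4. Then

$$\mathbb E\big[x^{m_c}\mathbf 1_{m_c\ne1}\big]\le e^{-\rho}+\sum_{j\ge2}\frac{(x\rho)^j}{j!}\le1-\frac\rho2+(x\rho)^2\le1 .$$

By Markov's inequality,

$$\mathbb P\big(m_c\ne1\text{ for all }c,\ \ n_\mu+n_\nu\ge a\ell\big)\le x^{-a\ell}.$$

Choose a with (1−r₁²)^{aℓ/2} = N^{−1/2}, and then ρ₀ so small that x^{−aℓ} ≤ N^{−2γ−1}. By a union bound, with probability at least 1−1/N either all pairs are separated or some n_μ < aℓ. In the second case, Z ≥ √(N/(1+aℓ)) ≥ 1.

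**(b)** Given m_c ≥ 1, the difference Y = n_{cμ}−n_{cν} is a sum of m_c i.i.d. signs. Taking moments conditionally on m_c, we have 𝔼Y² ≥ m_c and

$$\mathbb EY^4\le8\big((\mathbb EY)^4+3(\operatorname{Var}Y)^2+4\operatorname{Var}Y\big)\le56(\mathbb EY^2)^2 .$$

The Paley–Zygmund inequality gives |Y| ≥ √m_c/2 with probability at least 1/100. In that case

$$\big|\sqrt{p_{c\mu}}-\sqrt{p_{c\nu}}\big|\ge\frac{|Y|}{\sqrt{2m_cM_c}}\ge\frac1{\sqrt{8M_c}}\ge\delta .$$

The pair is unseparated with probability at most exp(−Σ_cℙ(n_{cμ} ≥ 1)/100) ≤ (NK)^{−3}. Take a union bound over pairs. ∎

### B.7 Proof of Corollary 2

Write σ = √(1−r²) and Λ = M/K. Condition (a) of Corollary 1 holds, since M_c/K ≤ ℓ^{−8}.

**Above the threshold.** Each n_μ is binomial with parameters M and 1/K. Hence

$$\mathbb EZ\le NK\,\mathbb E\sigma^{n_1}\le NKe^{-(1-\sigma)\Lambda}\le(NK)^{-\varepsilon}.$$

Corollary 1 gives (R1) and (R2). A given example shares its class with another example in its batch with probability at most M_c/K = o(1). Markov's inequality shows that (R2) covers a fraction 1−o(1) of the examples.

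**Below the threshold.** Extra labeled examples can only help, so we may take M = ⌊(1−ε)M_∗⌋, enlarging γ if necessary. Put

$$\psi=\frac{\sigma\ln(1/\sigma)}{1-\sigma},\qquad k=\lfloor\sigma\Lambda\rfloor .$$

The function ψ is increasing on (0,1), is less than 1, and exceeds 1/2 at σ = 0.3. Thus ψ > 1/2 when r ≤ 0.95. Since k = O(ℓ) and K ≥ N, Stirling's formula gives

$$\mathbb P(n_\mu\le k)\ge\mathbb P(n_\mu=k)=(1+o(1))\frac{e^{-\Lambda}\Lambda^k}{k!}=(NK)^{-(1-\varepsilon)(1-\psi)+o(1)} .$$

Because NK ≤ K² and ψ > 1/2, the expected number of classes with n_μ ≤ k diverges. Multinomial counts are negatively associated [19], so the variance of this number is at most its mean. With probability 1−o(1), the number is at least half its mean.

Each such class has σ^{n_μ} ≥ σ^{σΛ} ≥ (NK)^{−(1−ε)ψ}. Therefore

$$Z\ge NK\,(NK)^{-(1-\varepsilon)(1-\psi)}\,(NK)^{-(1-\varepsilon)\psi}\,(NK)^{-o(1)}=(NK)^{\varepsilon-o(1)}$$

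with probability 1−o(1). Conclude by (C1). ∎
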